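\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\P{\mathcal P}
\def\1{\mathbf 1}
\def\pmod #1{\ ({\rm mod}\ #1)}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}
\title[Three primes from dense sets without transference]
{The density version of Vinogradov's three primes theorem without transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Pan proved that if the relative lower densities of three sets of primes add up to more than $2$, then each large odd integer is a sum of three primes, one from each set. We give a short proof from the Siegel--Walfisz theorem, Vinogradov's exponential sum estimate and the Brun--Titchmarsh inequality. It uses no transference principle, restriction estimate, Bohr set or sumset inequality.
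\end{abstract}
\maketitle

\section{Introduction}

In 1937 Vinogradov \cite{Vinogradov} settled the ternary Goldbach problem for all large odd integers by the circle method. Much later, Green \cite{Green} proved Roth's theorem in the primes. His transference principle has since become the usual tool for additive problems in which the primes must come from prescribed dense sets.

Write $\P$ for the set of primes, and for $P\subseteq\P$ put
$$
\underline{d}_{\P}(P)=\liminf_{x\to\infty}\frac{|P\cap[1,x]|}{|\P\cap[1,x]|}.
$$
The purpose of this paper is to give a simpler proof of the following result of Li and Pan \cite{LiPan}.

\begin{Thm}\label{t1}
Let $P_1,P_2,P_3\subseteq\P$ satisfy
$$
\underline{d}_{\P}(P_1)+\underline{d}_{\P}(P_2)+\underline{d}_{\P}(P_3)>2.
$$
Then $P_1+P_2+P_3$ contains all sufficiently large odd integers.
\end{Thm}

An example modulo $3$ in \cite{LiPan} shows that the inequality has to be strict. For a single set, Shao \cite{Shao} found the sharp threshold $5/8$, and Shen \cite{Shen} extended his result to three sets.

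The proof in \cite{LiPan} first selects three residue classes by an addition theorem, which is proved by induction and contradiction. It then replaces the three sets by dense models, using Bohr sets and Green's restriction estimate for the primes. Finally it counts solutions in the models by Pollard's theorem. The transference argument is presented again in \cite[Section 4]{Shao}, and it also underlies later work such as \cite{Shen,AlsetriShao,HuGao}. We know of no earlier proof of Theorem \ref{t1} that avoids it.

Our idea is never to restrict all three primes at once. Consider the representations $n=p_1+p_2+p_3$ in suitable residue classes, with $p_1\in P_1$ small compared with $n$. We show that the proportion having $p_2\in P_2$ and the proportion having $p_3\in P_3$ add up to more than $1$. Each of these counts leaves one prime free, and the circle method then gives an asymptotic formula.

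Throughout, $n$ is a large integer, $p$ denotes a prime, $\phi$ is Euler's function, and $\Z_q^*$ is the group of units of $\Z_q=\Z/q\Z$. Put
$$
L=\log n,\qquad w=\log L,\qquad W=\prod_{p\leq w}p,\qquad
X=\frac{n}{\phi(W)L},\qquad \rho=\frac{W}{\phi(W)L}.
$$
For $b\in\Z_W^*$ let $\P_b(t)=\{p\leq t:\,p\equiv b\pmod{W}\}$. Thus $\P_b(n)$ has about $X$ elements, and its density in its residue class is about $\rho$. For finite sets $A,B$ of primes, let
\begin{align*}
R(A,B)&=|\{(x,y)\in A\times B:\,n-x-y\in\P\}|,\\
N(A,B)&=|\{(x,y)\in A\times B:\,n-x-y>0\}|.
\end{align*}
The asymptotic formula is as follows.

\begin{Thm}\label{t2}
Let $b_1,b_2,b_3\in\Z_W^*$ with $b_1+b_2+b_3\equiv n\pmod{W}$. For all $A\subseteq\P_{b_1}(n)$ and $B\subseteq\P_{b_2}(n)$,
$$
R(A,B)=\rho N(A,B)+O\bigg(\frac{X}{L}\sqrt{|A||B|}\bigg),
$$
with an absolute implied constant. In particular, the error is $o(\rho X^2)$.
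\end{Thm}

Several of our devices have appeared before. Working modulo $W$ is Green's $W$-trick \cite{Green}. Sieve bounds for the mean square of an exponential sum over a set of primes were used by Ramar\'e and Ruzsa \cite{RamareRuzsa} and by Helfgott and de Roton \cite{HelfgottRoton}; our Lemma \ref{l1} is a simple bound of this kind, proved in the manner of Gallagher's lemma \cite{Gallagher}. For upper bounds on the number of prime sums from two sets of integers, see Mallesham \cite{Mallesham}. The pigeonhole principle for two densities with sum above $1$ was applied to dense models by Alsetri and Shao \cite{AlsetriShao}. Our Lemma \ref{l3} is an explicit dual form of the addition theorem \cite[Theorem 1.2]{LiPan}, and Lemma \ref{l4} is a variant of \cite[Corollary 2.1]{LiPan}. Random representations with prescribed marginals are also used by Zhao \cite{Zhao} for sums of squares. None of these results is assumed below.

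Section 2 establishes Theorem \ref{t2}, and Section 3 deduces Theorem \ref{t1} from it.

\section{Proof of Theorem \ref{t2}}

Let $e(\alpha)=e^{2\pi i\alpha}$, and let $\widehat f(\alpha)=\sum_m f(m)e(m\alpha)$ for a finitely supported function $f$ on $\Z$. We use three classical theorems.

\smallskip\noindent
\emph{Siegel--Walfisz} \cite[Chapter 22]{Davenport}. Fix $C>0$. Uniformly for $2\leq t\leq n$, $q\leq L^C$ and $(r,q)=1$,
\begin{align*}
\sum_{p\leq t,\ p\equiv r\pmod{q}}\log p&=\frac{t}{\phi(q)}+O(nL^{-C}),\\
\sum_{p\leq t,\ p\equiv r\pmod{q}}1&=\frac{1}{\phi(q)}\int_2^t\frac{du}{\log u}+O(nL^{-C}).
\end{align*}

\noindent
\emph{Vinogradov} \cite[Theorem 3.1]{Vaughan}. If $(a,q)=1$, $q\leq n$ and $|\alpha-a/q|\leq q^{-2}$, then
$$
S(\alpha):=\sum_{p\leq n}e(p\alpha)\log p\ll L^4\big(nq^{-1/2}+n^{4/5}+(nq)^{1/2}\big).
$$

\noindent
\emph{Brun--Titchmarsh} \cite[Theorem 2]{MontgomeryVaughan}. An interval of length $t\geq 2q$ contains $O\big(t/(\phi(q)\log(t/q))\big)$ primes from any reduced class modulo $q$.

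\smallskip
Define
$$
D=\prod_{p\leq L/5}p,\qquad H=\lfloor\sqrt n\rfloor,\qquad
K(\alpha)=\bigg|\frac1H\sum_{j=1}^He(jD\alpha)\bigg|^2.
$$
Then $W\mid D$. The elementary estimates $\prod_{p\leq t}p\leq4^t$ and $\prod_{p\leq t}(1-1/p)^{-1}\asymp\log t$ give
\begin{equation}\label{sizes}
W\leq L^2,\quad X\geq\frac{n}{L^3},\quad D\leq n^{1/3},\quad
\frac{D}{\phi(D)}\ll w,\quad \frac{W}{\phi(W)}\to\infty.
\end{equation}

\begin{Lem}\label{l1}
For every finite set $A$ of primes,
$$
\int_0^1K(\alpha)|\widehat{\1_A}(\alpha)|^2\,d\alpha\ll\frac{w}{L}|A|.
$$
\end{Lem}

\begin{proof}
We have $K(\alpha)=H^{-2}\sum_{|j|<H}(H-|j|)e(jD\alpha)$, so the integral is at most
$$
\frac1H\,|\{(x,y)\in A^2:\,y\equiv x\pmod{D},\ |y-x|<HD\}|.
$$
Fix $x$. If $x\mid D$, then $y=x$. Otherwise the Brun--Titchmarsh inequality leaves $O(HD/(\phi(D)\log H))$ choices for $y$. In both cases there are $O(Hw/L)$ choices.
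\end{proof}

Let $I=\{1\leq m\leq n:\,m\equiv b_3\pmod{W}\}$ and $h=(\1_\P-\rho)\1_I$.

\begin{Lem}\label{l2}
For every real $\alpha$,
$$
|\widehat h(\alpha)|\ll\frac XL+\frac XwK(\alpha).
$$
\end{Lem}

\begin{proof}
Let $g(m)=(\1_\P(m)\log m-W/\phi(W))\1_I(m)$. By the Siegel--Walfisz theorem,
$$
\sum_m|Lh(m)-g(m)|=\sum_{p\in I}\log\frac np=\int_2^n|\P_{b_3}(t)|\frac{dt}{t}\ll X.
$$
It is therefore enough to prove that
\begin{equation}\label{goal}
|\widehat g(\alpha)|\ll X+\frac{XL}{w}K(\alpha).
\end{equation}

\emph{Minor arcs.} Suppose that no fraction with denominator at most $L^{16}$ lies within $L^{14}/n$ of $\alpha$. We have
$$
\widehat g(\alpha)=\frac1W\sum_{j=1}^We\Big(-\frac{jb_3}{W}\Big)S\Big(\alpha+\frac jW\Big)-\frac{W}{\phi(W)}\sum_{m\in I}e(m\alpha).
$$
By Dirichlet's approximation theorem, each $\alpha+j/W$ lies within $L^{14}/(qn)$ of a reduced fraction with denominator $q\leq nL^{-14}$. Since $W\leq L^2$, our assumption forces $q>L^{14}$. Vinogradov's estimate now gives $S(\alpha+j/W)\ll nL^{-3}\leq X$. The assumption also puts $W\alpha$ at distance at least $WL^{14}/n$ from $\Z$, so the geometric sum over $I$ is $O(n/(WL^{14}))$. Hence $\widehat g(\alpha)\ll X$.

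\emph{Major arcs.} Suppose instead that $\alpha=a/q+\beta$ with $(a,q)=1$, $q\leq L^{16}$ and $|\beta|\leq L^{14}/n$. Let $M=\operatorname{lcm}(q,W)\leq L^{18}$. There are $M/W$ classes $r\in\Z_M$ with $r\equiv b_3\pmod{W}$, and $\phi(M)/\phi(W)$ of them are reduced. Let $\sigma$ be the mean of $e(ar/q)$ over all these classes, and let $\sigma^*$ be its mean over the reduced ones. Splitting into classes modulo $M$ and applying the Siegel--Walfisz theorem with $C=35$, we get
$$
\sum_{m\leq t}g(m)e(am/q)=\frac{(\sigma^*-\sigma)t}{\phi(W)}+O(nL^{-17})\qquad(0\leq t\leq n).
$$
Partial summation multiplies the error by $O(1+n|\beta|)$, and so
\begin{equation}\label{major}
|\widehat g(\alpha)|\leq XL|\sigma^*-\sigma|+O(X).
\end{equation}

If $p^2\mid q$ for some $p$, then $M/p$ is divisible by every prime factor of $M$, and hence by $W$. The shift $r\mapsto r+M/p$ thus permutes both sets of classes. It multiplies $e(ar/q)$ by $e(aM/(pq))$, which is not $1$ because $p\nmid aM/q$. So $\sigma=\sigma^*=0$, and (\ref{goal}) holds.

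If $q$ is square-free, write $q=q_1q_2$ with $q_1=(q,W)$, so that $M=Wq_2$ and $(q_2,W)=1$. Write also $a/q=a_1/q_1+a_2/q_2$, where $(a_2,q_2)=1$. The Chinese remainder theorem and the evaluation of Ramanujan's sum give
$$
\sigma=e(a_1b_3/q_1)\1_{q_2=1},\qquad
\sigma^*=e(a_1b_3/q_1)\frac{\mu(q_2)}{\phi(q_2)},
$$
where $\mu$ is the M\"obius function. If $q_2=1$, then $\sigma^*=\sigma$. If $q_2$ has a prime factor above $L/5$, then $|\sigma^*-\sigma|\ll1/L$. In both cases (\ref{major}) gives $\widehat g(\alpha)\ll X$.

In the remaining case, $q_2$ has a prime factor above $w$, and $q\mid D$. The first fact gives $|\sigma^*-\sigma|\ll1/w$. The second gives $K(\alpha)=K(\beta)=1+o(1)$, since $HD|\beta|\leq n^{-1/6}L^{14}$. Thus (\ref{major}) again implies (\ref{goal}).
\end{proof}

For $x\in A$ and $y\in B$, the integer $n-x-y$ belongs to $I$ exactly when it is positive. Consequently
\begin{align*}
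R(A,B)-\rho N(A,B)&=\sum_{x\in A,\ y\in B}h(n-x-y)\\
&=\int_0^1\widehat h(\alpha)\widehat{\1_A}(\alpha)\widehat{\1_B}(\alpha)e(-n\alpha)\,d\alpha.
\end{align*}
By Lemma \ref{l2}, Parseval's identity and Lemma \ref{l1},
$$
\int_0^1|\widehat h(\alpha)||\widehat{\1_A}(\alpha)|^2\,d\alpha\ll\frac XL|A|+\frac Xw\cdot\frac wL|A|\ll\frac XL|A|,
$$
and likewise for $B$. The Cauchy--Schwarz inequality now gives the formula in Theorem \ref{t2}. Its error term is $o(\rho X^2)$, because $|A|,|B|\ll X$ by the Siegel--Walfisz theorem and $1/L=o(\rho)$ by (\ref{sizes}). \qed

\section{Proof of Theorem \ref{t1}}

We begin with the choice of residue classes.

\begin{Lem}\label{l3}
Let $q$ be square-free and prime to $6$, and let $n\in\Z_q$. There is a random triple $(x_1,x_2,x_3)$ with $x_1+x_2+x_3=n$ such that each $x_i$ is uniformly distributed on $\Z_q^*$.
\end{Lem}

\begin{proof}
By the Chinese remainder theorem we may choose independently modulo each prime factor of $q$. So let $q=p\geq5$. Give each solution of $x_1+x_2+x_3=n$ in $\Z_p^*$ a probability proportional to the positive weight
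$$
p-1-|\{i:\,x_i=n\}|.
$$
By symmetry it suffices to check that the solutions with a given $x_1$ have a total weight independent of $x_1$.

If $n=0$, each $x_1$ lies in $p-2$ solutions, all of weight $p-1$. Let $n\neq0$. For each $x_1$, exactly one solution has $x_2=n$ and exactly one has $x_3=n$. If $x_1\neq n$, there are $p-2$ solutions, of total weight $(p-2)(p-1)-2$. If $x_1=n$, there are $p-1$ solutions, of total weight $(p-1)(p-2)-2$. These totals agree.
\end{proof}

\begin{Lem}\label{l4}
Let $n$ be large and odd, and let $\delta>0$. Suppose that the means of $f_1,f_2,f_3:\Z_W^*\to[0,1]$ add up to at least $2+\delta$. Then there are $b_1,b_2,b_3\in\Z_W^*$ with $b_1+b_2+b_3\equiv n\pmod{W}$ and
\begin{equation}\label{local}
f_1(b_1)\geq\delta,\qquad f_2(b_2)+f_3(b_3)\geq1+\delta.
\end{equation}
\end{Lem}

\begin{proof}
Write $W=6q$ and identify $\Z_W^*$ with $\Z_q^*\times\Z_6^*$, where $\Z_6^*=\{\pm1\}$. Taking expectations in Lemma \ref{l3}, we find $x_1,x_2,x_3\in\Z_q^*$ with sum $n$ modulo $q$ such that the functions $g_i(u)=f_i(x_i,u)$ satisfy
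\begin{equation}\label{six}
\sum_{i=1}^3\big(g_i(1)+g_i(-1)\big)\geq4+2\delta.
\end{equation}
We shall take $b_i=(x_i,u_i)$ for signs $u_i$ with $u_1+u_2+u_3\equiv n\pmod{6}$. As $g_i\leq1$, both parts of (\ref{local}) hold whenever
\begin{equation}\label{three}
g_1(u_1)+g_2(u_2)+g_3(u_3)\geq2+\delta.
\end{equation}

If $n\equiv3\pmod{6}$, then $(1,1,1)$ or $(-1,-1,-1)$ satisfies (\ref{three}). Otherwise $n\equiv u\pmod{6}$ with $u=\pm1$. If $g_1(u)<\delta$, then $(-u,u,u)$ satisfies (\ref{three}), since the other three terms of (\ref{six}) total at most $2+\delta$. If $g_1(u)\geq\delta$, we use
$$
\big(g_2(u)+g_3(-u)\big)+\big(g_2(-u)+g_3(u)\big)\geq2+2\delta,
$$
which follows from (\ref{six}). It shows that $(u,u,-u)$ or $(u,-u,u)$ gives (\ref{local}).
\end{proof}

Now let the three lower densities in Theorem \ref{t1} have sum $2+2\delta$, and fix $0<\epsilon\leq\delta/3$. For a large odd $n$, put $t_1=\epsilon n$ and $t_2=t_3=n$, and define
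$$
f_i(b)=\frac{|P_i\cap\P_b(t_i)|}{|\P_b(t_i)|}\in[0,1]\qquad(b\in\Z_W^*).
$$
For each fixed $0<\tau\leq1$, the Siegel--Walfisz theorem gives, uniformly in $b$,
\begin{equation}\label{count}
|\P_b(\tau n)|=(\tau+o(1))X.
\end{equation}
So the sets $\P_b(t_i)$, $b\in\Z_W^*$, have asymptotically equal sizes, and they miss at most $w$ of the primes up to $t_i$. Hence the mean of $f_i$ is at least $\underline{d}_{\P}(P_i)-o(1)$. Let $b_1,b_2,b_3$ be the classes supplied by Lemma \ref{l4}, and put
$$
A_i=P_i\cap\P_{b_i}(t_i)\qquad(i=1,2,3).
$$
By (\ref{local}) and (\ref{count}) we have $|A_1|\geq(\delta\epsilon-o(1))X$. The error in Theorem \ref{t2} is therefore $o(\rho|A_1|X)$.

Let
$$
T=\{(p_1,p_2,p_3)\in A_1\times\P_{b_2}(n)\times\P_{b_3}(n):\,p_1+p_2+p_3=n\},
$$
and for $i=2,3$ let $T_i$ be the set of triples in $T$ with $p_i\in P_i$. Theorem \ref{t2} and (\ref{count}) give
$$
|T|=R(A_1,\P_{b_2}(n))\leq(1+o(1))\rho|A_1|X.
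$$
For $i=2,3$, (\ref{count}) shows that at least $(f_i(b_i)-\epsilon-o(1))X$ elements $y$ of $A_i$ are smaller than $(1-\epsilon)n$. Each of them satisfies $x+y<n$ for every $x\in A_1$. So Theorem \ref{t2}, with $b_2$ and $b_3$ interchanged when $i=3$, gives
$$
|T_i|=R(A_1,A_i)\geq(f_i(b_i)-\epsilon-o(1))\rho|A_1|X.
$$
By (\ref{local}), we conclude that
$$
|T_2\cap T_3|\geq|T_2|+|T_3|-|T|\geq(\delta-2\epsilon-o(1))\rho|A_1|X>0
$$
for large $n$. Any triple in $T_2\cap T_3$ shows that $n\in P_1+P_2+P_3$. \qed

\section{Further Remarks}

The number $\epsilon$ in Section 3 may be arbitrarily small. So the proof gives slightly more than Theorem \ref{t1}: for each fixed $\epsilon>0$, every large odd $n$ equals $p_1+p_2+p_3$ with $p_i\in P_i$ and $p_1\leq\epsilon n$.

Lemma \ref{l3} also yields the whole of Li and Pan's addition theorem. Let $q$ be any positive integer prime to $6$, and take the random triple modulo the product of the primes dividing $q$. Lift $x_1$ and $x_2$ uniformly and independently to $\Z_q$. Then $n-x_1-x_2$ is a uniform lift of the third coordinate, so the lemma holds for $q$. Given real functions $f_1,f_2,f_3$ on $\Z_q^*$, we may take expectations to find $x_1,x_2,x_3\in\Z_q^*$ with sum $n$ and
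$$
\sum_{i=1}^3f_i(x_i)\geq\frac1{\phi(q)}\sum_{i=1}^3\sum_{a\in\Z_q^*}f_i(a).
$$
This is \cite[Theorem 1.2]{LiPan}.

\end{document}
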